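\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Ks}{\mathcal{K}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CM}{C^{\mathrm{M}}}
\newcommand{\CW}{C^{\mathrm{W}}}

\title{The Gaussian multiple access wire-tap channel: secrecy sum-capacity from one equivocation bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Tekin and Yener's secrecy sum-capacity theorem for the degraded Gaussian multiple access wire-tap channel. It covers any number of users, individual and collective secrecy, open messages, and achievability by both TDMA and simultaneous Gaussian codebooks. Earlier proofs of strong secrecy need a coding theorem for the receiver and a separate resolvability or extraction theorem for the eavesdropper. We replace the two by one elementary bound on the equivocation of a random codebook. Applied at the receiver it gives reliability, and applied at the eavesdropper it gives exponentially small leakage. We also show that two rate regions stated alongside the original theorem are too large, and we prove corrected versions.
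\end{abstract}

\section{Introduction}
The information theoretic study of secrecy began with Shannon \cite{shannon}. Wyner, in \cite{wyner}, found the largest rate at which a message can be hidden from an eavesdropper with a degraded observation, and Leung-Yan-Cheong and Hellman, in \cite{lh}, evaluated it for Gaussian noise. These papers bound the leakage per channel use. Maurer and Wolf, in \cite{mw}, used extractors to make the total leakage vanish, which is called \emph{strong} secrecy.

Tekin and Yener, in \cite{ty,tyj}, studied the Gaussian multiple access version of the problem. Their capacity result \cite[Sec.~V-C]{ty} is that, against a degraded eavesdropper, independent users attain the secrecy capacity of a single user holding all of their power. Their proof draws on the multiple access coding theorem, the single-user theorem of \cite{lh}, and the entropy power inequality. For strong secrecy it appeals to \cite{mw}.

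Later work shortened parts of this argument. The entropy power inequality can be replaced by a linear estimation bound \cite{slu,kw} or by properties of the minimum mean-square error \cite{gwsv}. Extractors can be replaced by channel resolvability \cite{hayashi,bl}, for which Hou and Kramer gave a simple proof in \cite{hk}. Resolvability was applied to multiple access wire-tap channels in \cite{ya,fbs,xwc}. The closest treatment to ours is that of Hayashi and Chen \cite{hc}, who pair a multiple access resolvability lemma with a multiple access form of Gallager's error bound. Thus the shortest route we know to the full theorem proves two random coding theorems, one for each receiver.

In this paper, we prove only one. Both requirements on a wire-tap code are upper bounds on an equivocation. The receiver should have almost no uncertainty about the transmitted indices. The eavesdropper, once told the secret messages, should have no more uncertainty about the remaining indices than its capacity forces on it. Lemma~\ref{lem:key} bounds the equivocation of a random Gaussian codebook on both sides of capacity, with an exponentially small remainder, and so yields both statements. There is no union bound over decoding errors, no typical set, no R\'enyi information, and no passage from variational distance to leakage.

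The individual steps have precedents. Our use of Jensen's inequality is the one in \cite[Sec.~III-A]{hk}; see also \cite{yag}. Raising a sum to a small power is the device of \cite{gallager,hayashi}. Writing the leakage in terms of the equivocation of the randomizing index goes back to \cite{wyner}, and bounding error probability by equivocation is classical \cite{hr,sv}. The converse is the known linear estimation argument, and the proportional sharing of rates is from \cite{ty}. Our contribution is to let a single estimate, expanded around its dominant term, do all of the random coding.

\section{Main Results}
The paper contains the following.
\begin{enumerate}
\item We prove the sum-capacity theorem of \cite{ty} (Theorem~\ref{thm:main}), with strong secrecy and with a power constraint on every codeword. The proof consists of Appendices~\ref{app:ach}--\ref{app:sum}. Beyond the basic rules for entropy, it uses only the inequalities of Jensen, Cauchy--Schwarz and Fano, the Gaussian maximum entropy bound, and the chi-square moment generating function.
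\item The same argument gives achievable regions for arbitrary gains (Theorem~\ref{thm:ach}) and the outer bounds of \cite{ty} (Theorem~\ref{thm:out}).
\item The regions in \cite[Secs.~IV-A, IV-B]{ty} cannot be proved as printed, since both contain a point that is not achievable (Proposition~\ref{prop:false}). The collective secrecy sum-rate claimed there is correct for all gains (Proposition~\ref{prop:gen}).
\end{enumerate}
We do not revisit the power allocation and cooperative jamming calculations of \cite{ty}.

\section{System Model and Problem Statement}
User $k\in\Ks=\{1,\dots,K\}$ has a secret message $W_k^s$ and an open message $W_k^o$, uniform on sets of sizes $M_k^s$ and $M_k^o$. It may also use private randomness. All of these are independent. The user sends $X_k\in\mathbb{R}^n$ with $\|X_k\|^2\le nP_k$, where $P_k>0$. In the standard form of \cite{ty}, the receiver and the eavesdropper observe
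\[
Y=\sum_{k}X_k+N_{\mathrm M},\qquad Z=\sum_k\sqrt{h_k}\,X_k+N_{\mathrm W},
\]
where $h_k\ge0$ and each noise is $\mathcal N(0,I_n)$, independent of the messages and inputs. The receiver estimates all messages, with average error probability $P_e$. The channel is \emph{degraded} if $h_1=\dots=h_K=h<1$.

For $S\subseteq\Ks$, a subscript $S$ denotes a sum for rates and powers, and a collection for random variables. We write $k^c=\Ks\setminus\{k\}$. Logarithms are natural, and $H$ denotes differential entropy when its argument is continuous.

\subsection{Secrecy Measures}
The \emph{individual} leakages and the \emph{collective} leakage are
\[
\ell_k=I(W_k^s;X_{k^c},Z),\qquad \ell=I(W^s_\Ks;Z).
\]
The individual constraint of \cite{ty} is $\ell_k=o(H(W_k^s))$ for all $k$, and the collective constraint is $\ell=o(H(W^s_\Ks))$. A message with only one value counts as secret. The \emph{strong} versions require $\ell_k\to0$ and $\ell\to0$, and they imply the original ones. Given $X_{k^c}$, the other users' messages are independent of $(W_k^s,Z)$, so
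\[
\ell=\sum_k I(W_k^s;Z\mid W^s_1,\dots,W^s_{k-1})\le\sum_k\ell_k .
\]
Hence individual secrecy implies collective secrecy, in either version.

\subsection{Preliminary Definitions}
\begin{definition}
A vector $(R_k^s,R_k^o)_{k\in\Ks}$ is \emph{achievable} under a secrecy constraint if some sequence of codes with $n\to\infty$ meets the constraint and has $P_e\to0$, $\liminf\frac1n\log M_k^s\ge R_k^s$ and $\liminf\frac1n\log M_k^o\ge R_k^o$. Its total rates are \emph{$\delta$-achievable} if also $R_k^s\ge\delta(R_k^s+R_k^o)$ for all $k$.
\end{definition}
The set of achievable vectors is closed. Put $g(x)=\frac12\log(1+x)$ and
\[
\CM_S=g(P_S),\qquad \CW_S=g\Big(\sum_{k\in S}h_kP_k\Big).
\]
We call a sequence \emph{negligible} if it is $O(e^{-cn})$ for some $c>0$.

\section{Achievable Secrecy Rate Regions}
Each user adds a random dummy index, of rate $R_k^x$, to its messages.

\begin{theorem}\label{thm:ach}
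Let $R_k^s,R_k^o,R_k^x\ge0$ satisfy
\begin{equation}\label{eq:bob}
R_S^s+R_S^o+R_S^x<\CM_S\qquad\text{for all } S\ne\emptyset .
\end{equation}
For every $n$, Gaussian random coding gives a code with $M_k^s=\lceil e^{nR_k^s}\rceil$ and $M_k^o=\lceil e^{nR_k^o}\rceil$ such that $P_e$ is negligible and:
\begin{enumerate}
\item[(a)] each $\ell_k$ is negligible if $R_k^o+R_k^x>\CW_k$ for all $k$;
\item[(b)] $\ell$ is negligible if
\begin{equation}\label{eq:eve}
R_S^o+R_S^x>\CW_\Ks-\CW_{S^c}\qquad\text{for all } S\ne\emptyset .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:ach}.
\end{proof}

The idea is to sort the index tuples by the set $S$ of users whose index differs from the transmitted one. An observer's equivocation is at most the logarithm of the mean weight of the heaviest class, up to a negligible term. Condition \eqref{eq:bob} says that the heaviest class at the receiver is $S=\emptyset$. Condition \eqref{eq:eve} says that, given the secret messages, the heaviest class at the eavesdropper is $S=\Ks$.

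Conditions \eqref{eq:bob} and \eqref{eq:eve} are the Gaussian form of those in \cite[Lemma~1]{xwc}, where the dummy rates are also eliminated. In \cite{ty}, larger regions are claimed. They consist of the vectors with $R_S^s+R_S^o\le\CM_S$ for all $S$ and
\begin{align}
R_S^s&\le\Big[\CM_S-\sum_{k\in S}\CW_k\Big]^+\ \ \forall S &&\text{(individual)},\label{eq:tyi}\\
R_\Ks^s&\le\big[\CM_\Ks-\CW_\Ks\big]^+ &&\text{(collective)}.\label{eq:tyc}
\end{align}
Xu, Wong and Caire report a flaw of this kind in a later region of Tekin and Yener \cite[Sec.~I]{xwc22}. The following example shows that \eqref{eq:tyi} and \eqref{eq:tyc} fail even on a degraded channel.

\begin{proposition}\label{prop:false}
Let $K=2$, $P_1=P_2=1$ and $h=1/4$. The vector with $R_1^s=g(2)-g(1)$, $R_2^o=g(1)$ and $R_1^o=R_2^s=0$ lies in both regions, but is not achievable under either constraint.
\end{proposition}
\begin{proof}
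See Appendix~\ref{app:false}.
\end{proof}

\section{Outer Bounds for the Degraded Eavesdropper}
\subsection{Individual and Collective Secrecy}
\begin{theorem}\label{thm:out}
On a degraded channel, a vector achievable under either constraint satisfies $R^s_\Ks\le\CM_\Ks-\CW_\Ks$ and $R_S^s+R_S^o\le\CM_S$ for all $S$. Under the individual constraint it also satisfies $R_k^s\le\CM_k-\CW_k$ for all $k$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:out}.
\end{proof}

\subsection{Secrecy Sum-Capacity}
\begin{theorem}[Tekin and Yener]\label{thm:main}
On a degraded channel, the secrecy sum-capacity is
\[
C_s=\CM_\Ks-\CW_\Ks=g\Big(\frac{(1-h)P_\Ks}{1+hP_\Ks}\Big)
\]
under both the individual and the collective constraint, in the original and the strong versions.

More precisely, a pair $A,B\ge0$ equals $(R^s_\Ks,R^o_\Ks)$ for some achievable vector if and only if $A\le C_s$ and $A+B\le\CM_\Ks$. With $\alpha_k=P_k/P_\Ks$, the vector $(\alpha_kA,\alpha_kB)_{k\in\Ks}$ is then achieved by TDMA under both constraints, and by simultaneous Gaussian codebooks under the collective constraint.
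\end{theorem}
\begin{corollary}\label{cor:delta}
For $0<\delta\le1$, the largest $\delta$-achievable sum-rate on a degraded channel is $\min\{\CM_\Ks,C_s/\delta\}$.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:sum} for both statements.
\end{proof}

\section{Sum Rate for Collective Constraints}
The sum-rate maximization in \cite[Sec.~VI-A]{ty} uses only the sum-rate in \eqref{eq:tyc}. That value is unaffected by Proposition~\ref{prop:false}.

\begin{proposition}\label{prop:gen}
For arbitrary gains and powers, the secrecy sum-rate $[\CM_\Ks-\CW_\Ks]^+$ is achievable with strong collective secrecy.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:gen}.
\end{proof}

\section{Conclusion}
Reliability and strong secrecy on this channel are the two extreme cases of one equivocation bound. With a linear estimate for the converse, that bound gives the secrecy sum-capacity and both schemes that attain it.

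\appendices
\section{Achievable Rates}\label{app:ach}
\subsection{The Equivocation Bound}
Let $\Cs$ consist of independent codewords $X_k(j)\sim\mathcal N(0,p_kI_n)$, for $k\in\Ks$ and $1\le j\le L_k$. Let $J=(J_1,\dots,J_K)$ be a uniform index tuple and $N\sim\mathcal N(0,I_n)$, with $\Cs,J,N$ independent. Fix gains $a_k\ge0$ and put
\begin{gather*}
V=N+\sum_k\sqrt{a_k}\,X_k(J_k),\qquad s_S=\sum_{k\in S}a_kp_k,\\
m_S=\sum_{k\in S}\log L_k-ng(s_S).
\end{gather*}

\begin{lemma}\label{lem:key}
Suppose that for some set $T$ and some $\gamma>0$ we have $m_T\ge m_S+\gamma n$ for all $S\ne T$ and all large $n$. Then
\[
H(J\mid V,\Cs)\le m_T+\text{a negligible term}.
\]
\end{lemma}
\begin{proof}
Let $V_S=N+\sum_{k\in S}\sqrt{a_k}X_k(J_k)$. Its law is $\mathcal N(0,(1+s_S)I_n)$; call the density $q_S$. The variable $\chi_S=\|V_S\|^2/(1+s_S)$ is chi-square with $n$ degrees of freedom, so $\E\chi_S=n$ and $\E e^{t\chi_S}=(1-2t)^{-n/2}$ for $t<1/2$. By Bayes' rule,
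\[
H(J\mid V,\Cs)=\E\log\sum_{j}\frac{q_\emptyset\big(V-\sum_k\sqrt{a_k}X_k(j_k)\big)}{q_\emptyset(N)} .
\]
Fix $J$, $N$ and the transmitted codewords, and average over the other codewords. If $j$ differs from $J$ exactly on $S$, the numerator is $q_\emptyset(V_S-G)$ with a fresh $G\sim\mathcal N(0,s_SI_n)$, and its mean is $q_S(V_S)$. There are at most $\prod_{k\in S}L_k$ such $j$. Jensen's inequality therefore gives
\begin{align*}
H(J\mid V,\Cs)&\le\E\log\sum_S e^{m_S+(\chi_\emptyset-\chi_S)/2}\\
&=m_T+\E\log\Big(1+\sum_{S\ne T}e^{m_S-m_T+(\chi_T-\chi_S)/2}\Big),
\end{align*}
where we factored out the term $S=T$ and used $\E\chi_\emptyset=\E\chi_T$.

Let $0<t<1/2$. Since $x\mapsto x^t$ is subadditive, $\log(1+\sum x_i)\le t^{-1}\sum x_i^t$ for $x_i\ge0$. By Cauchy--Schwarz,
\[
\E e^{t(\chi_T-\chi_S)/2}\le\big(\E e^{t\chi_T}\,\E e^{-t\chi_S}\big)^{1/2}=(1-4t^2)^{-n/4}.
\]
The remainder is thus at most $2^Kt^{-1}\big[e^{-t\gamma}(1-4t^2)^{-1/4}\big]^n$. The bracket equals $1-t\gamma+O(t^2)$, which is below $1$ for small $t$.
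\end{proof}

\subsection{Proof of Theorem~\ref{thm:ach}}
The hypotheses are strict, so they still hold with each $P_k$ replaced by a slightly smaller $p_k$. In this proof, $\CM$ and $\CW$ are evaluated at the $p_k$.

User $k$ draws a uniform dummy index $W_k^x$ with $\lceil e^{nR_k^x}\rceil$ values and sets $U_k=(W_k^o,W_k^x)$. It sends the word with index $J_k=(W_k^s,U_k)$ from a random codebook as above. We enforce the power constraint at the end.

\emph{Receiver.} Apply Lemma~\ref{lem:key} with $a_k=1$. By \eqref{eq:bob} we may take $T=\emptyset$, and $m_\emptyset=0$. So $H(J\mid Y,\Cs)$ is negligible.

\emph{Eavesdropper.} Given $W^s_\Ks$, the tuple $U=U_\Ks$ selects words from random subcodebooks, and the rest of $\Cs$ is independent of $(U,Z)$ and of these subcodebooks. Apply Lemma~\ref{lem:key} to them with $a_k=h_k$. For $S\ne\Ks$,
\[
\tfrac1n(m_\Ks-m_S)\to R^o_{S^c}+R^x_{S^c}-(\CW_\Ks-\CW_S),
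\]
which is positive by \eqref{eq:eve}. So we may take $T=\Ks$, and $m_\Ks=H(U)-n\CW_\Ks$. Averaged over $\Cs$, the inputs are independent Gaussians, so $I(J;Z\mid\Cs)\le I(X_\Ks;Z)=n\CW_\Ks$. Hence
\begin{align*}
I(W^s_\Ks;Z\mid\Cs)&=I(J;Z\mid\Cs)-H(U)+H(U\mid Z,W^s_\Ks,\Cs)\\
&\le H(U\mid Z,W^s_\Ks,\Cs)-m_\Ks ,
\end{align*}
which is negligible. This is the bound needed for (b). For (a), an eavesdropper who knows $X_{k^c}$ subtracts it and is left with $\sqrt{h_k}X_k+N_{\mathrm W}$. The same bound with one user shows that $I(W_k^s;X_{k^c},Z\mid\Cs)$ is negligible.

\emph{Power.} Let a user send $0$ whenever its selected word has energy above $nP_k$, and let $F$ indicate that some user does so. Since $p_k<P_k$, the chi-square Chernoff bound shows that $\beta=\Pr\{F=1\}$ is negligible. Each quantity bounded above is, up to sign and a constant, an entropy $H(W\mid O)$, where $W$ takes $M=e^{O(n)}$ values and $O$ is an observation including $\Cs$. Conditioning on $F$ gives
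\[
0\le H(W\mid O)-(1-\beta)H(W\mid O,F=0)\le H(F)+\beta\log M .
\]
This holds both before and after the modification, and $O$ is unchanged when $F=0$. So each quantity changes negligibly.

Finally, fix a value of $\Cs$ for which the sum of $H(J\mid Y)$ and the relevant leakages is at most its mean. Decoding to the most likely index tuple gives
\[
P_e\le\E\big[1-\max_j\Pr\{J=j\mid Y\}\big]\le H(J\mid Y),
\]
because $1-x\le-\log x$. \hfill$\square$

\section{Outer Bounds}\label{app:out}
\begin{lemma}\label{lem:conv}
Let all gains equal $h\in[0,1]$, and let $W$ be any collection of messages of users in $S$. Every code satisfies
\[
H(W\mid X_{S^c},Z)\le H(W\mid Y)+n\big(\CM_S-\CW_S\big).
\]
\end{lemma}
\begin{proof}
Put $P=P_S$ and $X=\sum_{k\in S}(X_k-\E X_k)$. By independence, $\E\|X\|^2\le nP$. With fresh independent standard noises, let
\[
Z_1=\sqrt h\,X+N_1,\qquad Z_2=\sqrt{1-h}\,X+N_2 .
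\]
Then $H(W\mid X_{S^c},Z)=H(W\mid Z_1)$. Also, $\sqrt h\,Z_1+\sqrt{1-h}\,Z_2$ is $X$ plus standard noise. Adding a constant and the independent signals $X_{S^c}$ turns it into a copy of $Y$, so $H(W\mid Z_1,Z_2)\le H(W\mid Y)$. For any scalar $b$, it follows that
\begin{align*}
H(W\mid Z_1)-H(W\mid Y)&\le I(W;Z_2\mid Z_1)\\
&\le H(Z_2-bZ_1)-H(N_2).
\end{align*}
Take $b=\sqrt{h(1-h)}\,P/(1+hP)$. Then
\[
Z_2-bZ_1=N_2+\frac{\sqrt{1-h}}{1+hP}\big(X-\sqrt h\,PN_1\big)
\]
has mean power at most $1+(1-h)P/(1+hP)$ per coordinate. The Gaussian maximum entropy bound completes the proof.
\end{proof}

By Fano's inequality, $H(W\mid Y)\le\log2+P_eH(W)$. So whenever $H(W\mid X_{S^c},Z)\ge(1-o(1))H(W)$, the lemma gives
\[
(1-o(1))H(W)\le n(\CM_S-\CW_S)+\log2 .
\]
Apply this to $W^s_\Ks$ with $S=\Ks$, and under the individual constraint also to $W_k^s$ with $S=\{k\}$. Then apply it to all messages of $S$ with a fictitious eavesdropper of gain $0$, for which the hypothesis is automatic. This proves Theorem~\ref{thm:out}. \hfill$\square$

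\section{Sum Capacity for the Degraded Case}\label{app:sum}
Theorem~\ref{thm:out} is the converse. For achievability, write $P=P_\Ks$. By closedness we may assume $A<C_s$ and $A+B<g(P)$, and so choose $r$ with
\[
\max\{B,g(hP)\}<r<g(P)-A .
\]

\emph{TDMA.} Theorem~\ref{thm:ach} with one user of power $P$ applies to the rates $(R^s,R^o,R^x)=(A,B,r-B)$. User $k$ runs this code in its own slot of length $\lfloor\alpha_kn\rfloor$ and is silent otherwise, spending energy at most $nP_k$. The other inputs, and the outputs in the other slots, are independent of its messages and its slot. So $P_e$ and every $\ell_k$ are negligible.

\emph{Simultaneous transmission.} Give user $k$ the rates $\alpha_k(A,B,r-B)$. Concavity gives $\alpha g(x)\le g(\alpha x)$ for $0\le\alpha\le1$. Hence, for $S\ne\emptyset$,
\begin{gather*}
\alpha_S(A+r)<\alpha_Sg(P)\le\CM_S,\\
\alpha_Sr>g(hP)-\alpha_{S^c}g(hP)\ge\CW_\Ks-\CW_{S^c}.
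\end{gather*}
These are \eqref{eq:bob} and \eqref{eq:eve}, and Theorem~\ref{thm:main} follows.

For Corollary~\ref{cor:delta}, a $\delta$-achievable sum-rate $R$ satisfies $R\le\CM_\Ks$ and $\delta R\le R^s_\Ks\le C_s$. Conversely, any such $R$ is attained by taking $(A,B)=(\delta R,(1-\delta)R)$. \hfill$\square$

\section{Supplementary Statements}
Neither result in this appendix is needed for Theorem~\ref{thm:main}.

\subsection{Proof of Proposition~\ref{prop:false}}\label{app:false}
Here $e^{2R_1^s}=3/2$. The multiple access bounds hold, with equality in the sum. Condition \eqref{eq:tyi} reads $3/2\le8/5$ and $3/2\le48/25$, and \eqref{eq:tyc} reads $3/2\le2$.

Take any reliable codes with these rates, and let $W=(W_1^s,W_2^o)$. Then $H(W)\ge ng(2)-o(n)$, and all message entropies are $O(n)$ by Appendix~\ref{app:out}. Lemma~\ref{lem:conv} and Fano's inequality give $H(W\mid Z)\le n[g(2)-g(1/2)]+o(n)$. Hence $I(W;Z)\ge ng(1/2)-o(n)$. On the other hand,
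\[
I(W_2^o;Z\mid W_1^s)\le I(X_2;Z\mid X_1)\le ng(1/4).
\]
Subtracting gives $I(W_1^s;Z)\ge\frac n2\log\frac65-o(n)$, which violates both secrecy constraints. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:gen}}\label{app:gen}
Choose $S$ to maximize $\CM_S-\CW_S$. We may assume the maximum is positive. Silence the users outside $S$ and rename $S$ as $\Ks$. Put $P=P_\Ks$ and $Q=\sum_kh_kP_k$, so that $Q<P$. Removing user $k$ cannot increase the difference, which means $h_k\le(1+Q)/(1+P)$.

Let $f(x)=g(x)/x$ with $f(0)=1/2$. Then $f$ is decreasing and $(1+x)f(x)$ is strictly increasing. Put $u_k=P_kf(P)$ and $v_k=h_kP_kf(Q)$. The second property gives $v_k<u_k$. The first gives $u_S\le\CM_S$ and $v_S\le\CW_S$ for all $S$, with equality at $S=\Ks$. In particular $v_S\ge\CW_\Ks-\CW_{S^c}$. For small $\eta>0$, the rates
\[
R_k^s=u_k-v_k-2\eta,\qquad R_k^o=0,\qquad R_k^x=v_k+\eta
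\]
therefore satisfy \eqref{eq:bob} and \eqref{eq:eve}. Let $\eta\to0$. \hfill$\square$

\end{document}
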